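\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Beurling's theorem for negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Beurling's uncertainty theorem, with the optimal constant in the exponent, on every complete simply connected manifold of pinched negative curvature whose curvature tensor has bounded derivative. No symmetry is assumed, and the Laplacian may be twisted by a vector bundle and perturbed by a bounded potential. The proof constructs an injective Abel transform out of waves that vanish inside a light cone. The theorems of Hardy, Morgan, Cowling--Price and Gelfand--Shilov follow, as does a sharp two-time uniqueness theorem for the Schr\"odinger equation.
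\end{abstract}
\maketitle

\section{Introduction}

The model for this article is the following result, found by Beurling and published by H\"ormander \cite{Hor}.

\begin{Theorem}\label{BH}
Let $g\in L^1(\R)$ and $\widehat g(\xi)=\int_\R g(t)e^{-i\xi t}dt$. If
$$\int_\R\int_\R|g(t)|\,|\widehat g(\xi)|\,e^{|t\xi|}\,dt\,d\xi<\infty,$$
then $g=0$ almost everywhere.
\end{Theorem}

The uncertainty principles of Hardy, Morgan, Cowling--Price and Gelfand--Shilov can be deduced from it in their usual forms, so it is the natural statement to look for in any new setting. Bonami, Demange and Jaming \cite{BDJ} extended it to $\R^n$. Sarkar and Sengupta proved it for the group $SL(2,\R)$ \cite{SS1} and for Riemannian symmetric spaces of noncompact type \cite{SS2,SS3}. Related results on semisimple groups and symmetric spaces are in \cite{CSS,PS,Th}. These noncommutative results rest on integral transforms which the group supplies. They leave open whether Beurling's theorem is a consequence of symmetry or of geometry.

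On a manifold of variable curvature there is no Fourier transform, but the question still makes sense. Position is measured by the distance $\sigma(x)$ to a base point, and frequency by the spectral measure $\nu_f$ of $f$ for the square root of the Laplacian. Vasy and Wunsch \cite{VW}, extending work of Mazzeo \cite{Maz}, showed that in pinched negative curvature and bounded geometry no eigenfunction decays faster than every exponential. This is the case in which $\nu_f$ is a point mass. Recently Miao, Song and Zhou \cite{MSZ} proved a uniqueness theorem of Hardy type for Schr\"odinger evolutions on a class of asymptotically hyperbolic manifolds, in the spirit of the Euclidean results of \cite{EKPV}. We know of no earlier theorem of Beurling type on a general negatively curved manifold.

We show here that symmetry is not needed. Let $X$ be complete and simply connected, with pinched negative curvature and bounded derivative of the curvature tensor. For instance, $X$ may be the universal cover of any closed negatively curved manifold. Theorem \ref{main} gives a constant $\kappa$ such that
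$$\int_X\int_0^\infty|f(x)|^2e^{2\sigma(x)(\lambda+\kappa)}\,d\nu_f(\lambda)\,dx<\infty\quad\Longrightarrow\quad f=0.$$
The same holds for Schr\"odinger operators with bounded potentials on vector bundles of bounded curvature. The coefficient of $\sigma(x)\lambda$ is optimal on every such $X$, and $\kappa$ cannot be omitted in general. We also treat bounded potentials on symmetric spaces of any rank and on $\R^n$. There $\kappa\sigma$ is replaced by $\kappa\sigma^{4/3}$, and in that class the power $4/3$ is optimal.

As in \cite{SS1}, the proof goes through an Abel transform, but we have to construct one. On hyperbolic space, the Abel transform pairs $f$ with a solution of the wave equation carried by moving horospheres. Such a solution vanishes inside a light cone. We show that on $X$ there are enough solutions with this property, and with at most exponential growth, to separate functions (Theorem \ref{abel}). They come by duality from a Carleman estimate outside the light cone, whose weight is a power of $\cosh r-\cosh t$. Carleman weights vanishing on a light cone were used by Alexakis and Shao \cite{AS} and by Jena and Shao \cite{JS}, and the exponent $2/3$ in our weight for the flat case appears in \cite{ASS}. The final, one-dimensional, step uses Hedenmalm's proof of Theorem \ref{BH} \cite{Hed}.

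Section 2 fixes the notation and contains a geometric lemma and two lemmas on functions of one variable. In Section 3 we state the main theorem, construct the Abel transform and prove the theorem. Section 4 derives the other uncertainty principles and discusses sharpness.

\section{Notation and preliminaries}

We write $C$ for a positive constant which may change from line to line. Let $X$ be a complete simply connected Riemannian manifold of dimension $n\ge2$, with sectional curvature $K\le0$, curvature tensor $\Rm$ and Laplacian $\Delta=\dv\grad$. Fix $o\in X$ and put $\sigma(x)=d(x,o)$.

Let $E\to X$ be a Hermitian vector bundle with a metric connection $\nabla$ of curvature $\Omega$, and let $V$ be a bounded measurable field of Hermitian endomorphisms of $E$. The operator
$$L=\nabla^*\nabla+V$$
is essentially self-adjoint on $C_c^\infty(E)$. We assume $L\ge0$, which can be arranged by adding a constant. Inner products are linear in the first variable, and $\|\cdot\|$ is the norm of $L^2(E)$. The spectral measure of $f\in L^2(E)$ is $\nu_f(I)=\|\one_I(\sqrt L)f\|^2$, $I\subset[0,\infty)$.

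We always assume one of the following two conditions, each of which comes with an exponent $\vt$.
\begin{enumerate}
\item[(N)] $-b^2\le K\le-a^2<0$, and $\nabla\Rm$ and $\Omega$ are bounded. Here $\vt=1$.
\item[(F)] $E$ and $\nabla$ are trivial, and $\Delta^2\big(d(\cdot,o')^2\big)$ is bounded above on $X$, uniformly in $o'\in X$. Here $\vt=4/3$.
\end{enumerate}
Rescaling the metric does not change the product $\sigma\lambda$. So in case (N) we may assume in the proofs that $a=2$.

Condition (F) holds on $\R^n$ and on every symmetric space of noncompact type. Indeed, in the usual notation, $\frac12\Delta\sigma^2$ is the radial function
$$j(H)=\dim\mathfrak a+\sum_{\alpha>0}m_\alpha\,\alpha(H)\coth\alpha(H),\qquad H\in\mathfrak a.$$
Its first and second derivatives are bounded, and $\partial_\alpha j$ vanishes on the wall $\alpha=0$ by Weyl invariance. Hence $\Delta j=\Delta_{\mathfrak a}j+\sum_{\alpha>0}m_\alpha\coth\alpha(H)\,\partial_\alpha j$ is bounded.

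For $\tau\in\R$, let $\cH_\tau$ be the space of sections with $\|f\|_\tau=\|e^{\tau\sigma^\vt}f\|<\infty$. The spaces $\cH_\tau$ and $\cH_{-\tau}$ are dual under the $L^2$ pairing. Waves travel with speed at most one: $\cos(t\sqrt L)f$ and $L^{-1/2}\sin(t\sqrt L)f$ are supported within distance $|t|$ of the support of $f$. (See \cite{Ch}; a bounded potential is added by Duhamel's formula.) Cutting $f$ into its parts on the shells $j\le\sigma<j+1$ and using $(x+y)^\vt\le\frac32(x^\vt+y^\vt)$, we get for $\tau>0$
\begin{equation}\label{cos}
\|\cos(t\sqrt L)f\|_\tau\le Ce^{C|t|^\vt}\|f\|_{2\tau},\qquad t\in\R.
\end{equation}

Given $o'\in X$, we write $r=d(\cdot,o')$ and let $\Pi$ be the orthogonal projection onto $\partial_r^\perp$. The functions $r^2$ and $\cosh r$ are smooth on $X$. We regard Hessians both as forms and as endomorphisms.

\begin{Lemma}\label{geom}
Assume {\rm(N)} with $a=2$. Put $c=\cosh r$, $s=\sinh r$ and $\Hess c=cI+H$. Then
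$$H\ge\frac{s^2}{c}\,\Pi,\qquad|H|\le Cc,\qquad|\nabla H|\le Cs,$$
where $C$ depends only on $n$, $b$ and $\sup|\nabla\Rm|$.
\end{Lemma}

\begin{proof}
We have $H=s\Hess r-c\,\Pi$. The Hessian comparison theorem gives
$$(\coth r+\tanh r)\,\Pi=2\coth(2r)\,\Pi\le\Hess r\le b\coth(br)\,\Pi,$$
and the first two bounds follow.

Let $Y=\grad c=s\,\partial_r$, so that $\nabla Y=cI+H$. Differentiating $|Y|^2=c^2-1$ twice and commuting covariant derivatives, we obtain
$$\nabla_YH+cH+H^2=Q,\qquad Q=Y\otimes Y-|Y|^2I-\Rm(\cdot,Y)Y.$$
Note that $|\nabla Q|\le Csc$. Put $S(\xi)=\nabla_\xi H$. One more differentiation gives
\begin{multline*}
(\nabla_YS)(\xi)+S(c\xi+H\xi)+cS(\xi)+HS(\xi)+S(\xi)H\\
=\nabla_\xi Q-\langle Y,\xi\rangle H-[\Rm(\xi,Y),H].
\end{multline*}
The right side is $O(sc|\xi|)$. Take the Hilbert--Schmidt product with $S$ and use $H\ge0$. Along each ray from $o'$ this yields $s\,\partial_r|S|+2c|S|\le Csc$ almost everywhere, that is, $\partial_r(s^2|S|)\le Cs^2c$. Integrating from $r=0$ gives $|S|\le Cs$.
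\end{proof}

We end the section with two lemmas on the line. Let
$$\Sigma=\{\eta\in\C:\ |\eta|<2,\ |\Im\eta|<1\}.$$

\begin{Lemma}[Hedenmalm]\label{hed}
Let $g\in L^2(\R)$. Suppose that $J(\eta)=\int_\R g(\eta t)\overline{g(t)}\,dt$, $0<|\eta|<2$, is the restriction of a bounded holomorphic function on $\Sigma$. Then $g=0$.
\end{Lemma}

\begin{proof}
The set $\Sigma$ is a neighbourhood of the closed unit disc with $\pm i$ removed. By \cite[Theorem 1.1]{Hed}, a function $J$ of this form which is holomorphic in such a neighbourhood, and for which $|J|^2|1+\eta^2|$ is integrable over the disc, equals $c_0(1+\eta^2)^{-1/2}$. Since $J$ is bounded, $c_0=0$. Hence $\|g\|_{L^2}^2=J(1)=0$.
\end{proof}

On a half-line the same hypothesis only limits the rate of decay.

\begin{Lemma}\label{half}
Let $G\not\equiv0$ be entire and square integrable on $(0,\infty)$. Suppose that $J(\eta)=\int_0^\infty G(\eta t)\overline{G(t)}\,dt$, $0<\eta<2$, is the restriction of a bounded holomorphic function on $\Sigma$. If $\Phi\ge0$ is nondecreasing and $|G(t)|\le Ce^{-\Phi(t)}$ for $t\ge0$, then $\Phi(t)=O(t^2)$ as $t\to\infty$.
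\end{Lemma}

\begin{proof}
The entire function $\gamma(x)=e^{x/2}G(e^x)$ belongs to $L^2(\R)$. For real $x$ near $0$,
$$e^{x/2}J(e^x)=\int_\R\gamma(x+y)\overline{\gamma(y)}\,dy=\frac1{2\pi}\int_\R|\widehat\gamma(\xi)|^2e^{ix\xi}\,d\xi.$$
The left side is holomorphic near the segment $i(-\pi/2,\pi/2)$ and bounded on it. The Fourier transform of a finite positive measure, if holomorphic near $0$, is given by its defining integral along the imaginary axis up to the first singularities \cite[Theorem 7.1.1]{Luk}. Thus $\int|\widehat\gamma(\xi)|^2e^{-\theta\xi}d\xi\le C$ for $|\theta|<\pi/2$. By Plancherel's theorem,
$$\int_0^\infty|G(\rho e^{i\theta})|^2d\rho=\int_\R|\gamma(x+i\theta)|^2dx\le C,\qquad|\theta|<\pi/4.$$
If $|\arg(z-2)|\le\pi/4$, the unit disc about $z$ lies in the sector $|\arg|<\pi/4$ and subtends an angle $O(1/|z|)$ at the origin. The mean value inequality on this disc gives $|G(z)|\le C$.

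So $G_1(w)=G(2+\sqrt w)$ is bounded on $\Re w>0$, and $|G_1|\le Ce^{-\Phi(t)}$ on $[t^2,\infty)$. Choose $w_0\in(0,1)$ with $G_1(w_0)\ne0$, and let $t\ge1$. In the half-plane slit along $[t^2,\infty)$, the slit has harmonic measure $\frac2\pi\arcsin(w_0/t^2)\ge2w_0/(\pi t^2)$ at $w_0$. Therefore $\log|G_1(w_0)|\le C-2w_0\Phi(t)/(\pi t^2)$, which proves the lemma.
\end{proof}

\section{Statement and proof of the main theorem}

\begin{Theorem}\label{main}
Assume {\rm(N)} or {\rm(F)}. There is a constant $\kappa$, depending only on $n$, $\|V\|_\infty$ and the bounds in that condition, with the following property. If $f\in L^2(E)$ and
\begin{equation}\label{hyp}
\int_X\int_0^\infty|f(x)|^2\,e^{2\lambda\sigma(x)+2\kappa\sigma(x)^\vt}\,d\nu_f(\lambda)\,dx<\infty,
\end{equation}
then $f=0$ almost everywhere.
\end{Theorem}

By the Weitzenb\"ock formula we have, for example:

\begin{Corollary}
Let $X$ be the universal cover of a closed manifold of negative curvature, and let $L$ be the Laplacian on functions or the Hodge Laplacian on forms. There is $\kappa$ such that $f=0$ is the only $f\in L^2$ with
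$$\int_X|f(x)|^2\,\big\|e^{\sigma(x)(\sqrt L+\kappa)}f\big\|^2dx<\infty.$$
\end{Corollary}

The proof needs an Abel transform, and we obtain it from an estimate for the wave operator $P=\partial_t^2+L$ on $X\times\R$. Fix $o'\in X$ and $N\ge3$, and define
$$\begin{array}{lll}
u(r)=\cosh r,&\quad\Theta(\psi)=\psi^N&\quad\text{in case (N)},\\[3pt]
u(r)=r^2/2,&\quad\Theta(\psi)=\psi^N\exp\big(\tfrac32N\psi^{2/3}\big)&\quad\text{in case (F)}.
\end{array}$$
The function $\psi=u(r)-u(t)$ is smooth on $X\times\R$. The set $D=\{\psi>0\}=\{|t|<r\}$ is the exterior of the light cone with vertex $(o',0)$.

\begin{Lemma}\label{carl}
If $N$ is large enough, in terms of $n$, $\|V\|_\infty$ and the bounds in {\rm(N)} or {\rm(F)}, then for all $o'\in X$ and all $v\in C_c^\infty(X\times\R,E)$
\begin{equation}\label{carleman}
\int_D\Theta(\psi)^2|v|^2\le\int_D(1+\psi)\,\Theta(\psi)^2|Pv|^2.
\end{equation}
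\end{Lemma}

\begin{proof}
In this proof $C$ is independent of $N$, $o'$ and $v$. Suppose first that $v$ is supported in $D$. Write $\Theta=e^F$, $U=e^{F(\psi)}v$ and $\Box=-\nabla^*\nabla-\partial_t^2$, so that $P=V-\Box$. Put $\mu=u''(r)$ and $\Hess u(r)=\mu I+H$. In both cases $H\ge0$. Define
$$Z=u'(r)\partial_r+u'(t)\partial_t,\qquad p=\tfrac12\dv Z-\mu,\qquad MU=\nabla_ZU+pU.$$
The field $Z$ is the Lorentzian gradient of $\psi$, and $\dv Z=\Delta u(r)+u''(t)=\Box\psi$. Hence
\begin{equation}\label{conj}
e^F\Box v=\Box U+BU-2F'MU,\qquad B=(F'^2-F'')\,Z\psi-2\mu F'.
\end{equation}

We pair \eqref{conj} with $MU$. Let $e_j$ be an orthonormal frame of $X$, and let $\mathcal L=|\nabla U|^2-|\partial_tU|^2$, where $\nabla U$ is the derivative along $X$. We have
$$-\Re\int\langle\Box U,MU\rangle=\Re\int\langle\nabla U,\nabla MU\rangle-\langle\partial_tU,\partial_tMU\rangle.$$
Commuting the derivatives with $\nabla_Z$, we find that the real part of the last integrand is
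$$\mu|\nabla U|^2+H(\nabla U,\nabla U)-u''(t)|\partial_tU|^2+\tfrac12Z\mathcal L+p\mathcal L+\mathcal E,$$
where
$$\mathcal E=\Re\sum_j\langle\nabla_{e_j}U,\Omega(e_j,Z)U\rangle+\Re\langle\nabla_{\grad p}U-\partial_tp\,\partial_tU,\,U\rangle.$$
By the choice of $p$, we have $\int(\frac12Z\mathcal L+p\mathcal L)=-\int\mu\mathcal L$. In the same way, $-\Re\int\langle BU,MU\rangle=\int(\frac12ZB+\mu B)|U|^2$. Thus $\mathcal I=-\Re\int\langle e^F\Box v,MU\rangle$ satisfies
\begin{equation}\label{ident}
\mathcal I=\int2F'|MU|^2+(\mu-u''(t))|\partial_tU|^2+H(\nabla U,\nabla U)+(\tfrac12ZB+\mu B)|U|^2+\mathcal E.
\end{equation}
We claim that
\begin{equation}\label{lower}
\mathcal I\ge\int F'|MU|^2+(N^2-N-C)\,m\,|U|^2
\end{equation}
for a function $m\ge1$ on $D$ with $1/F'\le\min(m,1+\psi)$.

\emph{Case} (N). Let $c=\cosh r$, $s=\sinh r$ and $\chi=c+\cosh t=2c-\psi$. Then
$$\mu=c,\qquad\mu-u''(t)=\psi,\qquad F'=N/\psi,\qquad Z\psi=\psi\chi,\qquad Z\chi=s^2+\sinh^2t.$$
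It follows that $B=N^2\chi/\psi-N$ and
$$\tfrac12ZB+cB=\frac{N^2}{2\psi}\big(Z\chi-\chi^2+2c\chi\big)-Nc=\frac{N^2}{2\psi}\big(Z\chi+\psi\chi\big)-Nc=N^2\frac{s^2}\psi-Nc.$$
Take $m=s^2/\psi$. Since $\psi\le c-1$, we have $m\ge c+1>\psi$.

It remains to estimate $\mathcal E$. Here $p=\frac12(nc+\operatorname{tr}H+\cosh t)-c$. By Lemma \ref{geom}, on $D$ we have $|p|\le Cc$ and $|\grad p|+|\partial_tp|\le Cs$. Let $\nabla'U$ be the part of $\nabla U$ orthogonal to $\partial_r$. The definition of $M$ gives $s|\nabla_{\partial_r}U|\le|MU|+Cc|U|+s|\partial_tU|$. Therefore
\begin{align*}
|\mathcal E|&\le C|U|\big(s|\nabla'U|+s|\partial_tU|+|MU|+c|U|\big)\\
&\le\frac{s^2}c|\nabla'U|^2+\psi|\partial_tU|^2+\frac{|MU|^2}\psi+C\Big(c+\frac{s^2}\psi+\psi\Big)|U|^2.
\end{align*}
By Lemma \ref{geom} the first term is at most $H(\nabla U,\nabla U)$. The last is at most $Cm|U|^2$. So \eqref{ident} gives \eqref{lower}.

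\emph{Case} (F). Now $\mu=u''(t)=1$, $\Omega=0$ and $Z\psi=2\psi$. Put $q=\psi F'=N(1+\psi^{2/3})$. Then $B=2q^2/\psi-2q'$ and
$$\tfrac12ZB+B=(\psi B)'=\tfrac83N^2(\psi^{1/3}+\psi^{-1/3})-\tfrac89N\psi^{-1/3}.$$
Also
$$\int\mathcal E=-\tfrac12\int(\Box p)|U|^2=-\tfrac18\int\Delta^2(r^2)\,|U|^2\ge-C\int|U|^2.$$
Since $1/F'\le\psi^{1/3}$, the claim holds with $m=\psi^{1/3}+\psi^{-1/3}$.

On the other hand, $-e^F\Box v=e^FPv-VU$. Hence
$$\mathcal I\le\int F'|MU|^2+\frac1{2F'}\big(e^{2F}|Pv|^2+\|V\|_\infty^2|U|^2\big).$$
Comparing this with \eqref{lower} gives \eqref{carleman} when $N$ is large.

For general $v$, apply the result to $\theta(\psi/\varepsilon)v$, where $\theta$ is smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. The commutator $[P,\theta(\psi/\varepsilon)]v$ is $O(\varepsilon^{-2})$. It is supported in a fixed compact set and in $\{\varepsilon\le\psi\le2\varepsilon\}$, where $\Theta(\psi)=O(\varepsilon^N)$. Since $N\ge3$, its contribution tends to $0$ with $\varepsilon$.
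\end{proof}

We fix such an $N$. We then fix $\tau\ge1$, depending only on $N$, such that
\begin{equation}\label{tau}
(1+\psi)^{1/2}\Theta(\psi)\le Ce^{(\tau-1)\sigma^\vt}\quad\text{on $D$, whenever }d(o,o')\le1.
\end{equation}

For $0<\delta\le1$, let $\cW_\delta$ be the space of smooth, bounded, even maps $W:\R\to\cH_{-\tau}$ such that $PW=0$ in the sense of distributions and
\begin{equation}\label{lacuna}
W(t)=0\quad\text{on }\{\sigma<|t|-\delta\}.
\end{equation}
The \emph{Abel transform} of $f\in\cH_\tau$ with respect to $W\in\cW_\delta$ is the even function
$$\cA_Wf(t)=\langle f,W(t)\rangle,\qquad t\in\R.$$

\begin{Theorem}\label{abel}
Let $0<\delta\le1$.
\begin{enumerate}
\item[(a)] If $W\in\cW_\delta$ and $f\in\cH_\tau$, then $|\cA_Wf(t)|\le C_W\|\one_{\{\sigma\ge|t|-\delta\}}f\|_\tau$.
\item[(b)] If $W\in\cW_\delta$ and $f\in\cH_{2\tau}$, then for all real $t,t'$
$$\cA_W\big(\cos(t'\sqrt L)f\big)(t)=\tfrac12\big(\cA_Wf(t+t')+\cA_Wf(t-t')\big).$$
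\item[(c)] If $f\in\cH_\tau$ and $\cA_Wf\equiv0$ for all $W\in\cW_\delta$, then $f=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) follows from \eqref{lacuna}.

For (b) we may assume $f\in C_c^\infty(E)$, by \eqref{cos} and density. The section $y(t)=L^{-1/2}\sin(t\sqrt L)f$ has compact support and lies in the domain of $L$, so it may be used to test the equation $W''=-LW$. Hence
$$\langle y'(t'-\rho),W(t+\rho)\rangle+\langle y(t'-\rho),W'(t+\rho)\rangle$$
does not depend on $\rho$. Taking $\rho=t'$ and $\rho=0$ gives
$$\langle f,W(t+t')\rangle=\langle\cos(t'\sqrt L)f,W(t)\rangle+\langle y(t'),W'(t)\rangle.$$
Adding the same identity for $-t'$ proves (b).

We turn to (c). Fix $0<\varepsilon\le\delta/5$. Choose a smooth even function $k_0\ge0$ with integral $1$ and support in $[-\varepsilon,\varepsilon]$, and put $k=k_0*k_0$. We first show that for each $\varphi\in L^2(E)$ there is a smooth even map $w_\varphi:\R\to\cH_{-\tau}$, bounded with all its derivatives, which satisfies \eqref{lacuna} and
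\begin{equation}\label{solve}
Pw_\varphi=k(t)\varphi(x),\qquad\big\|e^{-(\tau-1)\sigma^\vt}\partial_t^jw_\varphi\big\|_{L^2(X\times\R)}\le C_{\varepsilon,j}\|\varphi\|\quad(j\ge0).
\end{equation}

Take $o_1=o$ and a point $o_2$ at distance $4\varepsilon$ from $o$. Let $\psi_i$ and $D_i$ correspond to $o'=o_i$. Put $\varphi_1=\one_{\{\sigma\ge2\varepsilon\}}\varphi$ and $\varphi_2=\varphi-\varphi_1$. On the support of $k_0(t)\varphi_i(x)$ we have $\psi_i\ge u(2\varepsilon)-u(\varepsilon)>0$. Lemma \ref{carl} therefore gives
$$\Big|\int\langle v,k_0\varphi_i\rangle\Big|\le C_\varepsilon\|\varphi\|\,\big\|(1+\psi_i)^{1/2}\Theta(\psi_i)Pv\big\|_{L^2(D_i)}$$
for all $v\in C_c^\infty(X\times\R,E)$. By the Hahn--Banach theorem there is $h_i\in L^2(D_i)$, of norm at most $C_\varepsilon\|\varphi\|$, such that
$$w_i=(1+\psi_i)^{1/2}\Theta(\psi_i)h_i,\quad\text{extended by zero outside }D_i,$$
solves $Pw_i=k_0\varphi_i$ on all of $X\times\R$. Both $w_i$ are supported in $\{|t|\le\sigma+4\varepsilon\}$. Let $w_\varphi$ be the even part of the convolution in $t$ of $w_1+w_2$ with $k_0$. By \eqref{tau} it has the required properties.

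Now let $\varphi\in C_c^\infty(E)$ and $0\le\zeta\le1/\varepsilon$. Put $\widetilde\varphi=(L-\zeta^2)\varphi$ and
$$W=(\partial_t^2+\zeta^2)w_\varphi+w_{\widetilde\varphi}-k\varphi.$$
Then
$$PW=(k''+\zeta^2k)\varphi+k(L-\zeta^2)\varphi-(k''\varphi+kL\varphi)=0.$$
So $W\in\cW_\delta$, and by assumption $\langle f,W(t)\rangle=0$ for all $t$.

For each $x$, the section $w_\varphi(x,\cdot)$ is supported in an interval of length $2\sigma(x)+2\delta$. Hence \eqref{solve} and the Cauchy--Schwarz inequality give
$$\int_\R|\langle f,\partial_t^jw_\varphi(t)\rangle|\,dt\le C_{\varepsilon,j}\|f\|_\tau\|\varphi\|,$$
and likewise for $\widetilde\varphi$. Multiply $\langle f,W(t)\rangle=0$ by $\cos\zeta t$ and integrate. The term containing $w_\varphi$ disappears after two integrations by parts, leaving
$$\widehat k(\zeta)\langle f,\varphi\rangle=\int_\R\langle f,w_{\widetilde\varphi}(t)\rangle\cos\zeta t\,dt.$$
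Since $\widehat k(\zeta)=\widehat{k_0}(\zeta)^2\ge\cos^21$, we conclude that
$$|\langle f,\varphi\rangle|\le C\|(L-\zeta^2)\varphi\|,$$
where $C$ is independent of $\varphi$ and of $\zeta\in[0,1/\varepsilon]$. This extends to all $\varphi$ in the domain of $L$.

Take $\varphi=\one_I(\sqrt L)f$ with $I=[\zeta,\zeta+\ell]\subset[0,1/\varepsilon]$. We get $\nu_f(I)\le C\ell\,\nu_f(I)^{1/2}$, that is, $\nu_f(I)\le C\ell^2$. Covering $[0,1/\varepsilon]$ by such intervals and letting $\ell\to0$ shows that $\nu_f([0,1/\varepsilon])=0$. As $\varepsilon$ is arbitrarily small, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\kappa=100\tau$. Suppose that $f$ satisfies \eqref{hyp} and $\|f\|=1$. We derive a contradiction in four steps.

\medskip\noindent{\bf Step 1:} For $y\ge0$ let
$$\Phi(y)=\tfrac12\log\int_0^\infty e^{2y\lambda}d\nu_f(\lambda)\in[0,\infty].$$
This function is convex and nondecreasing, and \eqref{hyp} says that $e^{\Phi(\sigma)+\kappa\sigma^\vt}f\in L^2(E)$. We show that $\Phi$ may be assumed finite everywhere.

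Suppose $\Phi(y_0)=\infty$. Then $f$ is supported in $\{\sigma\le y_0\}$. As $f\neq0$, we also have $\Phi(y_1)<\infty$ for some $y_1>0$. The map $z\mapsto\one_{\{\sigma>y_0+1\}}\cos(z\sqrt L)f$ is holomorphic for $|\Im z|<y_1$. It vanishes on $(-1,1)$, hence on $\R$. Choose an even $\phi\in C_c^\infty(\R)$ with $\|\phi(\sqrt L)f\|=1$. Then
$$\phi(\sqrt L)f=\frac1{2\pi}\int_\R\widehat\phi(t)\cos(t\sqrt L)f\,dt$$
has compact support and a compactly supported spectral measure. So it satisfies \eqref{hyp} with a finite $\Phi$, and we use it in place of $f$.

With $\Phi$ finite, the hypothesis gives
\begin{equation}\label{tail}
\|\one_{\{\sigma\ge\rho\}}f\|_{\tau'}\le Ce^{-\Phi(\rho)-(\kappa-\tau')\rho^\vt},\qquad\rho\ge0,\quad0\le\tau'\le\kappa.
\end{equation}

\medskip\noindent{\bf Step 2:} We continue the Abel transforms of $f$ to the complex plane. The map $z\mapsto\cos(z\sqrt L)f$ is entire with values in $L^2(E)$, and its norm is at most $e^{\Phi(|\Im z|)}$. We claim that
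\begin{equation}\label{complex}
\|\cos(z\sqrt L)f\|_\tau\le Ce^{11\tau|z|^\vt+\Phi(|\Im z|)}.
\end{equation}

For $R>0$, the function $h(z)=\log\|\one_{\{\sigma\ge R\}}\cos(z\sqrt L)f\|$ is subharmonic. On the disc $|z|\le R/2$ it is at most $\Phi(R/2)$. On the real diameter of this disc, finite propagation speed and \eqref{tail} give
$$h\le C-\Phi(R/2)-\kappa(R/2)^\vt.$$
In either half-disc, the diameter has harmonic measure at least $1-\frac4\pi\arctan\frac13>\frac12$ at points with $|z|\le R/6$. At such points $h$ is bounded by the mean of the two bounds, in which $\Phi$ cancels:
$$h(z)\le C-\tfrac12\kappa(R/2)^\vt\le C-\tfrac16\kappa R^\vt,\qquad R\ge6|z|.$$

Split $X$ into the ball $\{\sigma<6|z|\}$ and the shells $\{R_j\le\sigma<R_j+1\}$, where $R_j=6|z|+j$, $j\ge0$. The ball contributes at most $e^{\tau(6|z|)^\vt+\Phi(|\Im z|)}$ to the left side of \eqref{complex}, and $6^\vt<11$. The shells contribute at most $C\sum_je^{\tau(R_j+1)^\vt-\kappa R_j^\vt/6}\le C$. This proves \eqref{complex}.

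Let $W\in\cW_\delta$ and $g=\cA_Wf$. By Theorem \ref{abel}(b), $g(t)=\langle\cos(t\sqrt L)f,W(0)\rangle$. By \eqref{complex}, this formula extends $g$ to an even entire function: it is the locally bounded limit of the entire functions obtained by truncating $W(0)$. From \eqref{complex}, Theorem \ref{abel}(a) and \eqref{tail} we have
\begin{align}
|g(z)|&\le Ce^{11\tau|z|^\vt+\Phi(|\Im z|)},&&z\in\C,\label{g1}\\
|g(t)|&\le Ce^{-\Phi(t-\delta)-99\tau(t-\delta)^\vt},&&t\ge\delta.\label{g2}
\end{align}

\medskip\noindent{\bf Step 3:} We show that $\Phi(t)=O(t^2)$. By Theorem \ref{abel}(c) there is $W\in\cW_1$ with $g=\cA_Wf\not\equiv0$. Put $G(z)=g(z+1)$. For $\eta\in\Sigma$ and $t\ge0$ we have $|\Im(\eta t+1)|\le t$. So \eqref{g1} and \eqref{g2} give
$$|G(\eta t)\,G(t)|\le C\exp\big(11\tau(2t+1)^\vt-99\tau t^\vt\big).$$
The right side is integrable and independent of $\eta$. Hence $\int_0^\infty G(\eta t)\overline{G(t)}\,dt$ is bounded and holomorphic on $\Sigma$, and Lemma \ref{half} applies.

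\medskip\noindent{\bf Step 4:} By convexity and Step 3 there is $C_1\ge1$ such that
$$\Phi(t)-\Phi(t-\delta)\le\delta\,\frac{\Phi(2t)}t\le C_1\delta t,\qquad t\ge1,\quad0<\delta\le1.$$
Take $\delta=1/C_1$. By Theorem \ref{abel}(c) again, there is $W\in\cW_\delta$ with $g=\cA_Wf\not\equiv0$. For $\eta\in\Sigma$ and $t\ge1$, \eqref{g1} and \eqref{g2} now give
$$|g(\eta t)\,g(t)|\le C\exp\big(11\tau(2t)^\vt+t-99\tau(t-\delta)^\vt\big),$$
which is integrable. Since $g$ is even, $\int_\R g(\eta t)\overline{g(t)}\,dt$ is bounded and holomorphic on $\Sigma$. Lemma \ref{hed} gives $g\equiv0$, a contradiction.
\end{proof}

\section{Consequences}

Assume (N), and let $\kappa$ be as in Theorem \ref{main}. Let $\alpha,\beta>0$ and $1<p,q<\infty$, with $1/p+1/q=1$. Each of the following conditions forces $f\in L^2(E)$ to vanish.

\medskip
1. \emph{Gelfand--Shilov:} $e^{(\alpha\sigma)^p/p+\kappa\sigma}f\in L^2$, $\ \int e^{2(\beta\lambda)^q/q}d\nu_f(\lambda)<\infty$, and $\alpha\beta\ge1$.

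\smallskip
2. \emph{Morgan:} $|f|\le Ce^{-\alpha\sigma^p}$, $\ \int e^{2\beta\lambda^q}d\nu_f(\lambda)<\infty$, and $(\alpha p)^{1/p}(\beta q)^{1/q}>1$.

\smallskip
3. \emph{Cowling--Price:} $e^{\alpha\sigma^2}f\in L^s$ for some $s\in[2,\infty]$, $\ f\in e^{-\beta L}L^2$, and $\alpha\beta>\frac14$.

\smallskip
4. \emph{Hardy:} $|f|\le Ce^{-\alpha\sigma^2}$, $\ f\in e^{-\beta L}L^2$, and $\alpha\beta>\frac14$.

\medskip
Condition 1 implies \eqref{hyp}, because $\lambda\sigma\le(\alpha\sigma)^p/p+(\beta\lambda)^q/q$. Volume growth in $X$ is at most exponential. So H\"older's inequality reduces conditions 2 and 3 to condition 1, after a small decrease of $\alpha$. Condition 4 is the case $s=\infty$ of condition 3. The same deductions apply in case (F) if the volume growth is at most exponential, $p>4/3$, and $\kappa\sigma$ is replaced by $\kappa\sigma^{4/3}$.

The Abel transform also carries over the dynamical form of Beurling's theorem, which Pasquale and Sundari \cite{PS} studied on symmetric spaces. In contrast with \cite{MSZ}, we need no asymptotic condition on the metric.

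\begin{Theorem}\label{schr}
Assume {\rm(N)}. Let $T>0$, $f\in L^2(E)$ and $f_T=e^{-iTL}f$. If
$$\int_X\int_X|f(x)|^2|f_T(x')|^2\exp\Big(\frac{\sigma(x)\sigma(x')}T+2\kappa\big(\sigma(x)+\sigma(x')\big)\Big)dx\,dx'<\infty,$$
then $f=0$. In particular, $f=0$ if $e^{\alpha\sigma^2}f$ and $e^{\beta\sigma^2}f_T$ belong to $L^2$ for some $\alpha,\beta>0$ with $16\alpha\beta T^2>1$.
\end{Theorem}

\begin{proof}
The hypothesis implies $f,f_T\in\cH_\kappa$. Let $\delta=\min(1,T)$ and $W\in\cW_\delta$, and put $g_0=\cA_Wf$, $g_T=\cA_Wf_T$. Both functions are integrable, by Theorem \ref{abel}(a). For $\Re z>0$,
\begin{equation}\label{heat}
e^{-zL}=\int_\R h_z(t)\cos(t\sqrt L)\,dt,\qquad h_z(t)=(4\pi z)^{-1/2}e^{-t^2/4z}.
\end{equation}
By \eqref{cos} and Theorem \ref{abel}(b), $\cA_W(e^{-zL}f)=h_z*g_0$, and similarly for $f_T$. Since $e^{-L}f_T=e^{-(1+iT)L}f$, we get $h_1*g_T=h_{1+iT}*g_0$. Thus $\widehat{g_T}(\xi)=e^{-iT\xi^2}\widehat{g_0}(\xi)$. Equivalently, $g_T=h_{iT}*g_0$, so that
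$$|g_T(t')|=(4\pi T)^{-1/2}\,|\widehat g(t'/2T)|,\qquad\text{where }g(t)=e^{it^2/4T}g_0(t).$$

Put $\rho=(|t|-\delta)_+$ and $\rho'=(|t'|-\delta)_+$. Theorem \ref{abel}(a) and the hypothesis give
$$|g_0(t)\,g_T(t')|\le Ce^{-\rho\rho'/2T-(\kappa-\tau)(\rho+\rho')}.$$
Moreover $|tt'|/2T\le\rho\rho'/2T+\frac12(\rho+\rho'+1)$. Hence $g$ satisfies the hypothesis of Theorem \ref{BH}, and $g_0=0$. Theorem \ref{abel}(c) now gives $f=0$. The last assertion follows from $2\alpha\sigma(x)^2+2\beta\sigma(x')^2\ge4\sqrt{\alpha\beta}\,\sigma(x)\sigma(x')$.
\end{proof}

\begin{Remark}
The leading constants are optimal for every $X$ and $L$ considered here. Let $\varphi\ne0$ be supported in $\{\sigma\le1\}$. By \eqref{heat} and finite propagation speed,
$$\|\one_{\{\sigma\ge R\}}e^{-zL}\varphi\|\le C_z\exp\big(-(R-1)^2\Re(1/4z)\big),\qquad R\ge1.$$
For $f=e^{-L}\varphi$ we also have $\|e^{y\sqrt L}f\|\le e^{y^2/4}\|\varphi\|$. So if $\lambda\sigma$ is replaced by $\theta\lambda\sigma$ with $\theta<1$, then $f$ satisfies \eqref{hyp} for every $\kappa$. The same $f$ shows that $\frac14$ cannot be lowered in condition 3. The choice $z=(1-i)T/2$ shows that the bound $16\alpha\beta T^2>1$ in Theorem \ref{schr} cannot be lowered either.
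\end{Remark}

\begin{Remark}
The constant $\kappa$ is needed, and must depend on $X$, even for the Laplacian on functions. Take a rotationally symmetric $X$ whose radial curvature equals $-1$ for $\sigma\le1$, decreases smoothly, and equals $-b^2$ for $\sigma\ge2$. The essential spectrum begins at $(n-1)^2b^2/4$, while the bottom $\lambda_0^2$ of the spectrum is bounded independently of $b$. For large $b$ there is thus a ground state. By Agmon's estimate \cite{Ag} it lies in $\cH_{\tau'}$ whenever $\tau'^2<(n-1)^2b^2/4-\lambda_0^2$. Hence it satisfies \eqref{hyp} for any given $\kappa$, once $b$ is large enough.

If instead the curvature tends to $-\infty$, the spectrum is discrete \cite{DL} and the eigenfunctions decay faster than every exponential. So the lower curvature bound in (N) cannot be dropped.

The same obstruction occurs on $SL(2,\R)$. Functions of a fixed right $SO(2)$-type are sections of a line bundle over the hyperbolic plane, and the discrete series appear as eigensections. The factor $e^{\kappa\sigma}$ does the work of the separate condition which \cite{SS1} places on the discrete series. For the unperturbed Laplacian on a symmetric space, the theorems of \cite{SS2,SS3} need no such factor, and Theorem \ref{main} does not contain them.
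\end{Remark}

\begin{Remark}
Strictly negative curvature is what allows $\vt=1$. Meshkov \cite{Me} constructed a nonzero $f:\R^2\to\C$ with $|\Delta f|\le C|f|$ and $|f(x)|\le Ce^{-c|x|^{4/3}}$. Regard $f$ as $\R^2$-valued. There is then a bounded real symmetric matrix function $V_0$ with $V_0f=\Delta f$, and $f$ is an eigenfunction of $L=-\Delta+V_0+\|V_0\|_\infty$. So in case (F) the exponent $4/3$ cannot be lowered. We do not know whether Theorem \ref{main} holds with $\vt=4/3$ on every Cartan--Hadamard manifold of bounded geometry.
\end{Remark}

\end{document}
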